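\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gn}{{|\kern-0.25ex|\kern-0.25ex|G|\kern-0.25ex|\kern-0.25ex|}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A short proof of concentration for high-dimensional\\ local Whittle estimators%
\footnote{AMS subject classification. Primary: 62M15, 62H12. Secondary: 60E15.}
\footnote{Keywords and phrases: Long-run variance, memory parameters, weighted periodogram sums, Hanson--Wright inequality, Schur test.}}
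\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This work gives a short proof of the concentration inequality of Baek, D\"uker and Pipiras for the local Whittle estimator of a high-dimensional long-run variance matrix with unknown memory parameters. The proof compares the objective function at its minimizer with its value at the true parameter. This one comparison bounds both the error in the memory parameters and its effect on the estimated matrix, so no estimate uniform in the parameters is needed. What remains are periodogram sums with three fixed weight sequences, which are handled by the Hanson--Wright inequality. The original inequality follows with its explicit radius halved, for Gaussian and linear series and under short-range dependence, long-range dependence and antipersistence. The argument also gives a faster rate, whose exponent is the same for all memory parameters.
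\end{abstract}

\section{Introduction}\label{se:intro}

The long-run variance matrix describes how the components of a multivariate time series move together at low frequencies. When there are many components, this matrix and its inverse are estimated by thresholding or penalization, and the analysis of either method starts from an entrywise error bound for a preliminary estimator. Under long-range dependence, the preliminary estimator contains one estimated memory parameter for each component. \citet{BDP}, referred to as BDP below, proved an entrywise bound in this situation. The purpose of this paper is to prove their result by a short and direct argument.

We work with a centered, second-order stationary, $\mathbb{R}^p$-valued series $X_n=(X_{1,n},\dots,X_{p,n})'$, $n\in\ZZ$, observed at $n=1,\dots,N$. Its spectral density, normalized by $\E X_{n+k}X_n'=\int_{-\pi}^{\pi}e^{ik\lambda}f_X(\lambda)\,d\lambda$, has the form
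\begin{equation}\label{eq:f}
f_X(\lambda)=|\lambda|^{-D_0}G(\lambda)|\lambda|^{-D_0},\qquad G(\lambda)\to G_0\ \text{ as }\lambda\to0^+ .
\end{equation}
Here $D_0=\diag(d_{0,1},\dots,d_{0,p})$ contains the memory parameters, the Hermitian matrix $G_0$ is the long-run variance, and $P_0=G_0^{-1}$ is the precision matrix. For a diagonal matrix $D$ and the first $m$ Fourier frequencies $\lambda_j=2\pi j/N$, set
\begin{equation}\label{eq:Ghat}
\widehat G(D)=\frac1m\sum_{j=1}^m\lambda_j^{D}I_X(\lambda_j)\lambda_j^{D},\qquad
I_X(\lambda)=\frac1{2\pi N}\Big(\sum_{n=1}^NX_ne^{-in\lambda}\Big)\Big(\sum_{n=1}^NX_ne^{-in\lambda}\Big)^*.
\end{equation}
The main theorem of BDP, their Proposition 3.5, bounds $\|\widehat G(\widehat D)-G_0\|_{\max}$ with high probability, where $\widehat D$ consists of the univariate local Whittle estimators. (We follow the numbering of the arXiv version.)

The asymptotic theory of the univariate estimator is due to \citet{RobG}. \citet{DGH} obtained rates under conditions that cover nonlinear series, and \citet{GK} studied the means, variances and limit laws of general weighted periodogram sums. In high dimension, \citet{Sun} applied the Hanson--Wright inequality to averaged periodograms of short-range dependent series. More recently, \citet{WSZ} estimated sparse spectral precision matrices under summable dependence measures, and \citet{ZKW} developed inference for lag-zero covariance matrices under long-range dependence. These three works do not estimate memory parameters, and the proof in BDP is the only one of their theorem that we know.

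That proof makes the consistency argument of \citet{RobG} quantitative. It splits the parameter interval in two and controls suprema over the parameters by a chaining inequality of \citet{DE}. The covariance matrices are bounded in the time domain through integral operators, with separate cases according to the signs and sizes of the memory parameters. Our proof has none of these steps. It consists of two lemmas on second moments, the ordinary Hanson--Wright inequality, and a deterministic comparison. It uses no result of BDP.

Section \ref{se:ass} defines the estimators and lists the assumptions. Section \ref{se:main} explains the idea, states the results and compares them with earlier work, and Section \ref{se:concl} concludes. The results are proved in Appendix \ref{ap:main} and the two lemmas in Appendix \ref{ap:tech}.

\textit{Notation:} The largest modulus of an entry, the spectral norm and the Frobenius norm of a matrix $A$ are written $\|A\|_{\max}$, $\|A\|$ and $\|A\|_F$. On $\CC^m$ we use the Euclidean norm $\|a\|$, and also the averaged inner product $\langle a,b\rangle_m=m^{-1}\sum_ja_j\bar b_j$ with norm $\|a\|_m$. The norm of $L^2(-\pi,\pi)$ is $\|\cdot\|_{L^2}$. Sums over $j$ run from $1$ to $m$. The letter $c$ denotes positive constants that depend only on the numbers $\kappa$ and $\gamma$ of Section \ref{se:ass}.

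\section{Estimators and assumptions}\label{se:ass}

Fix $\Theta=[\Delta_1,\Delta_2]$ with $-\frac12<\Delta_1<\Delta_2<\frac12$, and put $\kappa=\max\{-\Delta_1,\Delta_2\}\in(0,\frac12)$. As in BDP, $3\le m\le N/2-1$ throughout. The estimator $\widehat D=\diag(\widehat d_1,\dots,\widehat d_p)$ is obtained by letting $\widehat d_r$ minimize
\begin{equation}\label{eq:R}
R_r(d)=\log\Big(\frac1m\sum_j\lambda_j^{2d}I_{X,rr}(\lambda_j)\Big)-\frac{2d}{m}\sum_j\log\lambda_j,\qquad d\in\Theta .
\end{equation}

\textit{Thresholding local Whittle:} The estimator $T_\rho(\widehat G(\widehat D))$ of $G_0$ replaces by zero each entry of $\widehat G(\widehat D)$ whose modulus is less than $\rho$.

\textit{Graphical local Whittle:} The estimator $\widehat P_\rho$ of $P_0$ is a minimizer, over Hermitian positive definite matrices $P$, of
\[
\mathcal L_\rho(P)=-\log\det P+\tr(\widehat G(\widehat D)P)+\rho\sum_{r\ne s}|P_{rs}| .
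\]

The following are Assumptions 1--4 of BDP. We do not need their Assumption 5, which asks that $m$ be at least of order $N^{-2\Delta_1}$.

\begin{assumption}\label{as:1}
Relation \eqref{eq:f} holds, every $d_{0,r}$ lies in $\Theta$, and $\lambda_{\min}(G_0)\ge\underline k>0$.
\end{assumption}

\begin{assumption}\label{as:2}
There are $q\in(0,1]$ and $\bm c_{G,1}>0$ with $\|G(\lambda_j)-G_0\|_{\max}\le\bm c_{G,1}\lambda_j^{2q}$ for $j=1,\dots,m$.
\end{assumption}

\begin{assumption}\label{as:3}
Each $f_{X,rs}$ is differentiable on $(0,\pi)$, and $|f_{X,rs}'(\lambda)|\le\bm c_{G,2}\lambda^{-1-d_{0,r}-d_{0,s}}$ there.
\end{assumption}

\begin{assumption}\label{as:4}
Either $\{X_n\}$ is Gaussian, in which case we set $\gamma=1$, or $X_n=\sum_{k\in\ZZ}\Psi_kZ_{n-k}$ with $\sum_k\|\Psi_k\|_F^2<\infty$. In the second case, the scalar innovations $Z_{r,n}$ are independent with mean zero and variance one, and their sub-Gaussian norms satisfy
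$\|Z_{r,n}\|_\phi:=\sup_{a\ge1}a^{-1/2}(\E|Z_{r,n}|^a)^{1/a}\le\gamma$.
\end{assumption}

BDP express their bounds through $\underline k$ and $\Gn=\operatorname{ess\,sup}_\lambda\|G(\lambda)\|$, taken to be finite. Our argument needs only the diagonal quantities
\[
g_r=G_{0,rr},\qquad \underline g=\min_rg_r,\qquad M=\max_r\operatorname*{ess\,sup}_\lambda G_{rr}(\lambda).
\]
The matrix $G(\lambda)$ is positive semidefinite, continuous on $(0,\pi)$, and satisfies $G(-\lambda)=\overline{G(\lambda)}$. Hence
\begin{equation}\label{eq:M}
|G_{rs}(\lambda)|\le M,\qquad |G_{0,rs}|\le\sqrt{g_rg_s}\le\min\{M,\|G_0\|\},\qquad \underline k\le\underline g\le M\le\Gn .
\end{equation}

The next two remarks explain conventions that we have made explicit.

\begin{remark}
The exponent in \eqref{eq:Ghat} has the sign for which $I_X(\lambda)$ estimates $f_X(\lambda)$, as in the bias calculation in Appendix C.2 of BDP. With the opposite sign, the periodogram is conjugated, and the results hold with $\overline{G_0}$ in place of $G_0$.
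\end{remark}

\begin{remark}
BDP use the independence and unit variances of the coordinates of $Z_n$ in their Appendix E, without listing them in Assumption 4. Sub-Gaussian marginals alone would not suffice. For example, let $X_n$ be i.i.d.\ and uniform on the $2p$ signed coordinate vectors of length $\sqrt p$, where $p\in(N,2N]$ is a power of two. A normalized Hadamard matrix maps $X_n$ to innovations with entries $\pm1$. Yet some component of $X_n$ vanishes throughout the sample, so that $\|\widehat G(D)-G_0\|_{\max}\ge1/(2\pi)$ for every $D$.
\end{remark}

\section{Main results}\label{se:main}

Section \ref{se:idea} introduces the comparison on which the proof rests. The statements follow in Section \ref{se:stat}, and Section \ref{se:comp} discusses the rates and the origin of the tools.

\subsection{Proof idea}\label{se:idea}

Normalize the Fourier transforms with the true memory parameters,
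\[
\xi_{r,j}=\frac{\lambda_j^{d_{0,r}}}{\sqrt{2\pi N}}\sum_{n=1}^NX_{r,n}e^{-in\lambda_j},\qquad \xi_r=(\xi_{r,1},\dots,\xi_{r,m})' .
\]
Let $\mu=(m!)^{1/m}$, $\lambda_\mu=2\pi\mu/N$ and $\ell_j=\log(j/\mu)$. Then $\lambda_j=\lambda_\mu e^{\ell_j}$ and $\sum_j\ell_j=0$. Put
\[
x_r=\widehat d_r-d_{0,r},\qquad \zeta_{r,j}=e^{x_r\ell_j}\xi_{r,j}.
\]
In this notation, \eqref{eq:Ghat} and \eqref{eq:R} read
\begin{equation}\label{eq:ident}
\widehat G_{rs}(\widehat D)=\lambda_\mu^{x_r+x_s}\langle\zeta_r,\zeta_s\rangle_m,\qquad
R_r(\widehat d_r)-R_r(d_{0,r})=\log\frac{\|\zeta_r\|_m^2}{\|\xi_r\|_m^2},
\end{equation}
provided $\xi_r\neq0$. Since $\widehat d_r$ is a minimizer and $d_{0,r}\in\Theta$, we get $\|\zeta_r\|_m\le\|\xi_r\|_m$. Now $e^y\ge1+y$ implies $(e^y-1)^2\le e^{2y}-1-2y$. Take $y=x_r\ell_j$, multiply by $|\xi_{r,j}|^2$ and average over $j$:
\begin{equation}\label{eq:key}
\|\zeta_r-\xi_r\|_m^2\le\|\zeta_r\|_m^2-\|\xi_r\|_m^2-\frac{2x_r}m\sum_j\ell_j|\xi_{r,j}|^2
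\le2|x_r|\,\Big|\frac1m\sum_j\ell_j|\xi_{r,j}|^2\Big| .
\end{equation}

The last sum is small because its weights add up to zero. The left side of \eqref{eq:key} will be seen to be at least a multiple of $x_r^2$, so $x_r$ is small. A second use of \eqref{eq:key} then shows that $\zeta_r$ is close to $\xi_r$, and the Cauchy--Schwarz inequality carries this over to all the entries in \eqref{eq:ident}.

It remains to control periodogram sums with nonrandom weights. For this we show that the covariance matrix of $\xi_r$ has norm at most $cM$. The norm of the time domain covariance matrix grows like $N^{2d_{0,r}}$ when $d_{0,r}>0$, but the factors $\lambda_j^{d_{0,r}}$ cancel this growth if they are applied before the norm is taken.

\subsection{Statements}\label{se:stat}

The first proposition is the only probabilistic estimate in the paper.

\begin{proposition}\label{pr:sums}
Suppose Assumptions \ref{as:1}--\ref{as:4}. There is $K\ge1$, depending only on $\kappa$ and $\gamma$, such that the following holds for $t\ge1$ and
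\begin{equation}\label{eq:u}
u=KM\Big(\sqrt{\frac tm}+\frac{t\log m}{m}\Big)+2\bm c_{G,1}\lambda_m^{2q}+8\bm c_{G,2}\frac{\log^2m}{m}.
\end{equation}
For all $r,s$ and all nonrandom real weights with $|w_j|\le\log(em/j)$,
\[
\Prob\Big(\Big|\frac1m\sum_jw_j\big(\xi_{r,j}\bar\xi_{s,j}-G_{0,rs}\big)\Big|>u\Big)\le4e^{-t}.
\]
\end{proposition}

Together with \eqref{eq:key}, it gives our main result.

\begin{proposition}\label{pr:main}
Suppose Assumptions \ref{as:1}--\ref{as:4}. Let $t\ge1$, let $u$ be as in \eqref{eq:u}, and assume that $\eta:=22u/\underline g\le\frac12$. With probability at least $1-12p^2e^{-t}$, we have $\|\widehat D-D_0\|_{\max}\le\eta$ and, for all $r,s$,
\begin{equation}\label{eq:main}
|\widehat G_{rs}(\widehat D)-G_{0,rs}|\le\sqrt{g_rg_s}\;\eta\,\Big(1+2\log\frac Nm\Big)\Big(\frac Nm\Big)^{2\eta}.
\end{equation}
\end{proposition}

To state the theorem of BDP in its own terms, we recall some quantities from their Section 3.2 and Appendix A. Let $\bar\Delta_N=\log N$ if some $d_{0,r}$ is positive, and $\bar\Delta_N=1$ otherwise. For $\bm C\ge1$, they set
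\begin{equation}\label{eq:BDP}
\begin{gathered}
\eta_1^2=\frac{144\,\nu_1}{(1-m^{-2})\underline k},\qquad
\nu_1=\bm C\Gn\sqrt{\frac{\log p}{\mathcal R_2}}+\frac{\bm c_{G,1}}{2\pi}\lambda_m^{2q}+\frac{\log m}{\pi m}Q_m,\\
Q_m=\frac{72\,\Gn}{\pi(1-2\kappa)\cos^2(\lambda_m/2)}+4\bm c_{G,2}(2+\log m),\\
\mathcal R_2=\min\big\{\bar\Delta_N^{-1}m^{1-2\Delta_2},\ \bar\Delta_N^{-1}mN^{2\Delta_1},\ \bar\Delta_N^{-2}\mathcal R_{22}\big\},
\end{gathered}
\end{equation}
where the value of $\mathcal R_{22}>0$ will not matter.

\begin{corollary}\label{co:BDP}
Suppose Assumptions \ref{as:1}--\ref{as:4}. There is $c_2>0$, depending only on $\kappa$ and $\gamma$, such that for all $\bm C\ge1$ and all $\varepsilon,\delta$ with
\begin{equation}\label{eq:delta}
\eta_1\le\varepsilon<\frac12,\qquad \delta\ge\frac{4\varepsilon}{1-2\varepsilon}\,\|G_0\|\log(N)\,\lambda_m^{-2\varepsilon},
\end{equation}
we have
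\[
\Prob\big(\|\widehat G(\widehat D)-G_0\|_{\max}>\delta/2\big)\le12\,p^{2-c_2\bm C}.
\]
\end{corollary}

\begin{remark}
Proposition 3.5 of BDP asserts that $\Prob(\|\widehat G(\widehat D)-G_0\|_{\max}>\delta)\le c_1p^{2-c_2\bm C}$. Their $\varepsilon$ is the maximum of $\eta_1$ and two other quantities, and is assumed to be less than $\frac12$. Their $\delta$ is the maximum of the lower bound in \eqref{eq:delta} and one other quantity. This choice satisfies \eqref{eq:delta}, so Corollary \ref{co:BDP} contains their result, with no further restriction on $m$, $N$, $p$ or $\bm C$. As in their proof, $c_2$ depends on the interval $\Theta$ and the bound $\gamma$, and not on $m$, $N$, $p$ or the spectral density.
\end{remark}

The bounds for the two shrinkage estimators, Propositions 3.6 and 3.7 of BDP, follow by the deterministic arguments of \citet{BL} and \citet{RBLZ}. We include these for completeness.

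\begin{corollary}\label{co:shrink}
In the setting of Corollary \ref{co:BDP}, let $\rho=\delta$. The following hold with probability at least $1-12p^{2-c_2\bm C}$.
\begin{enumerate}
\item[(i)] For $a\in[0,1)$ and $\|G_0\|_a^a=\max_r\sum_s|G_{0,rs}|^a$, with $0^0=0$,
\[
\|T_\rho(\widehat G(\widehat D))-G_0\|\le\tfrac32\|G_0\|_a^a\rho^{1-a},\qquad
\|T_\rho(\widehat G(\widehat D))-G_0\|_F^2\le\tfrac94p\|G_0\|_a^a\rho^{2-a}.
\]
\item[(ii)] If $P_0$ has at most $s_0$ nonzero off-diagonal entries and $b:=16\underline k^{-2}\sqrt{p+s_0}\,\rho\le\|P_0\|$, then $\|\widehat P_\rho-P_0\|_F\le b$.
\end{enumerate}
\end{corollary}

\subsection{Comparison with earlier results}\label{se:comp}

\textit{\citet{BDP}:} Suppose that $M$, $1/\underline g$, $\bm c_{G,1}$ and $\bm c_{G,2}$ are bounded and that $1\le\log p\le m/\log^2m$. With $t$ a multiple of $\log p$, the bound \eqref{eq:main} is of order at most
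\[
\log(N/m)\Big(\sqrt{\frac{\log p}{m}}+\Big(\frac mN\Big)^{2q}\Big)
\]
whenever this quantity is small. The radius in BDP is of order at least $\log(N)\,(\log p/m^{1-2\kappa})^{1/4}$ for small $\varepsilon$. The root improves because the right side of \eqref{eq:key} carries the factor $|x_r|$. The exponent $1-2\kappa$ disappears because of the covariance bound for $\xi_r$. The auxiliary uniform inequalities of BDP are not needed here, and we do not reprove them.

\textit{Work in fixed dimension:} Centering at the geometric mean $\mu$ appears in \citet{RobG}, and the convexity of the objective is well known; see \citet{FMRT}. Wavelet counterparts of the identities \eqref{eq:ident} are used by \citet{MRT} and \citet{AG}. Comparing an objective at the estimate and at the truth is also a standard device. What we have not found elsewhere is its use in \eqref{eq:key} to bound $\|\zeta_r-\xi_r\|_m$, and through it the off-diagonal entries. Our bias bound starts from the Fej\'er kernel representation, as in \citet{RobL}. That paper and \citet{GK} estimate the covariances of Fourier transforms entry by entry, whereas we bound the operator norm directly.

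\textit{\citet{Sun} and \citet{Stein}:} The proof of Proposition \ref{pr:sums}, including the truncation of a linear process, follows the scheme of \citet{Sun} for $D_0=0$. The extension to $D_0\ne0$ rests on Lemma \ref{le:kernel}. That lemma adapts the method of \citet{Stein} for singular integrals with power weights, in which one subtracts the unweighted operator and dominates the difference by a positive homogeneous kernel.

\section{Conclusions}\label{se:concl}

We reduced the concentration of $\widehat G(\widehat D)$ to that of periodogram sums with three fixed weight sequences, and obtained the theorem of BDP with a smaller radius. The reduction is deterministic. A version of Proposition \ref{pr:sums} for heavy-tailed or nonlinear series would therefore extend the result to those series as well.

\appendix

\section{Proofs of the main results}\label{ap:main}

The one result we quote is the Hanson--Wright inequality, in the form of Theorem 1.1 in \citet{RV}.

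\begin{theorem}\label{th:HW}
Let $Z\in\mathbb R^n$ have independent centered coordinates with $\|Z_i\|_\phi\le\gamma$, and let $B$ be a real $n\times n$ matrix. For an absolute constant $c_0>0$ and all $y\ge0$,
\[
\Prob(|Z'BZ-\E Z'BZ|>y)\le2\exp\Big(-c_0\min\Big\{\frac{y^2}{\gamma^4\|B\|_F^2},\frac{y}{\gamma^2\|B\|}\Big\}\Big).
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{pr:sums}]
Write $\omega_j=\log(em/j)$, so that $\omega_j\le1+\log m\le2\log m$. The functions $\log(e/y)$, $\log^2(e/y)$ and $y^{-1/2}\log(e/y)$ decrease on $(0,1]$. Comparing sums with their integrals gives
\begin{equation}\label{eq:omega}
\frac1m\sum_j\omega_j\le2,\qquad\frac1m\sum_j\omega_j^2\le5,\qquad\frac1m\sum_j\frac{\omega_j}{\sqrt j}\le\frac6{\sqrt m}.
\end{equation}

\textit{Deterministic part:} By \eqref{eq:bias} in Lemma \ref{le:mom}, \eqref{eq:omega} and $\sum_jj^{-1}\le2\log m$,
\[
\frac1m\sum_j\omega_j|\E\xi_{r,j}\bar\xi_{s,j}-G_{0,rs}|
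\le2\bm c_{G,1}\lambda_m^{2q}+8\bm c_{G,2}\frac{\log^2m}m+cM\Big(\frac1{\sqrt m}+\frac{\log^2m}m\Big).
\]
The last term is at most $cM\sqrt{t/m}$ because $t\ge1$.

\textit{Probabilistic part:} In both cases of Assumption \ref{as:4}, we can write $\xi_r=A_rZ$ for all $r$. Here $Z$ is a finite or countable vector of independent, centered, unit variance variables with sub-Gaussian norms at most $\gamma$, and $A_r$ is a complex matrix with square summable rows. Since $\|A_r'a\|^2=\E|\sum_ja_j\xi_{r,j}|^2$ for $a\in\CC^m$, the bound \eqref{eq:cov} gives $\|A_r\|^2\le cM$. With $W=\diag(w_1,\dots,w_m)$ and $B=A_s^*WA_r$,
\[
\sum_jw_j\xi_{r,j}\bar\xi_{s,j}=Z'BZ,\qquad\|B\|\le cM\log m,\qquad\|B\|_F\le cM\|W\|_F\le cM\sqrt m .
\]
If $Z$ is finite, apply Theorem \ref{th:HW} to the real and imaginary parts of $B$, whose norms are at most those of $B$. This yields
\begin{equation}\label{eq:dev}
\Prob\Big(|Z'BZ-\E Z'BZ|>cM\big(\sqrt{mt}+t\log m\big)\Big)\le4e^{-t}.
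\end{equation}
If $Z$ is infinite, keep only the first $L$ columns of $A_r$ and $A_s$. Their norms do not increase, so \eqref{eq:dev} holds for the truncated forms with the same $c$. As $L\to\infty$, the truncated vectors converge in mean square, and so the centered forms converge in $L^1$. Thus \eqref{eq:dev} passes to the limit. Dividing by $m$ and adding the deterministic part completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
We have $m/e\le\mu\le(m+1)/2$, by $e^m\ge m^m/m!$ and the inequality of arithmetic and geometric means. In particular $\log(j/m)\le\ell_j\le1$, so $|\ell_j|\le\log(em/j)$. Let $v_j=(1-j/\mu)^2$ for $j\le\mu$, and $v_j=0$ otherwise.

Apply Proposition \ref{pr:sums} with $w_j=1$ to all pairs $(r,s)$, and with $w_j=\ell_j$ and $w_j=v_j$ to the pairs $(r,r)$. These are at most $3p^2$ applications. Hence, with probability at least $1-12p^2e^{-t}$, for all $r,s$,
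\begin{equation}\label{eq:event}
|\langle\xi_r,\xi_s\rangle_m-G_{0,rs}|\le u,\qquad
\Big|\frac1m\sum_j\ell_j|\xi_{r,j}|^2\Big|\le u,\qquad
\frac1m\sum_jv_j|\xi_{r,j}|^2\ge\frac{g_r}m\sum_jv_j-u .
\end{equation}
We work on this event. Note that $u\le\eta g_r/22\le g_r/44$, so $\xi_r\ne0$. Also $u\ge\underline g/\sqrt m$ by \eqref{eq:M} and \eqref{eq:u}, so $m\ge44^2$.

\textit{Memory parameters:} Since $|x_r|\le1$, Bernoulli's inequality gives, for $j\le\mu$,
\[
|e^{x_r\ell_j}-1|\ge1-e^{-|x_r\ell_j|}=1-(j/\mu)^{|x_r|}\ge|x_r|(1-j/\mu).
\]
Moreover $\sum_jv_j\ge\int_0^\mu(1-y/\mu)^2dy-1\ge m/(3e)-1$. By the third bound in \eqref{eq:event},
\[
\|\zeta_r-\xi_r\|_m^2\ge\frac{x_r^2}m\sum_jv_j|\xi_{r,j}|^2\ge x_r^2g_r\Big(\frac1{3e}-\frac1{44^2}-\frac1{44}\Big)\ge\frac{x_r^2g_r}{11}.
\]
On the other hand, \eqref{eq:key} and the second bound in \eqref{eq:event} give $\|\zeta_r-\xi_r\|_m^2\le2|x_r|u$. Therefore
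\begin{equation}\label{eq:close}
|x_r|\le\frac{22u}{g_r}\le\eta,\qquad\|\zeta_r-\xi_r\|_m^2\le2\eta u\le\frac{\eta^2g_r}{11}.
\end{equation}

\textit{Long-run variance:} We have $\|\zeta_r\|_m^2\le\|\xi_r\|_m^2\le\frac{45}{44}g_r$. By \eqref{eq:event}, \eqref{eq:close} and the Cauchy--Schwarz inequality,
\begin{align*}
|\langle\zeta_r,\zeta_s\rangle_m-G_{0,rs}|
&\le u+\|\zeta_r-\xi_r\|_m\|\zeta_s\|_m+\|\xi_r\|_m\|\zeta_s-\xi_s\|_m\\
&\le\frac{1+2\sqrt{45}}{22}\,\eta\sqrt{g_rg_s}\le\eta\sqrt{g_rg_s}.
\end{align*}
The bounds on $\mu$ and $m$ give $m/N\le\lambda_\mu\le\pi/2\le N/m$. Thus $|(x_r+x_s)\log\lambda_\mu|\le\Lambda:=2\eta\log(N/m)$. By \eqref{eq:ident} and \eqref{eq:M},
\[
|\widehat G_{rs}(\widehat D)-G_{0,rs}|\le e^{\Lambda}\eta\sqrt{g_rg_s}+(e^\Lambda-1)|G_{0,rs}|\le\sqrt{g_rg_s}\,(\eta+\Lambda)e^\Lambda,
\]
which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:BDP}]
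Choose $c_2>0$ with $K(\sqrt{c_2}+c_2/(2\kappa))\le1$, and let $t=c_2\bm C\log p$. If $t<1$, the claimed probability bound exceeds one. We may therefore assume $t\ge1$.

Put $z=\bm C\sqrt{\log p/\mathcal R_2}$. By \eqref{eq:BDP} and \eqref{eq:delta}, $\Gn z\le\nu_1\le\underline k\varepsilon^2/144$, so $z\le1$. Also $\mathcal R_2\le m^{1-2\kappa}$: use the first term of the minimum if $\kappa=\Delta_2$, and the second if $\kappa=-\Delta_1$. Since $\bm C\ge1$, it follows that $t\le c_2z^2m^{1-2\kappa}$. With $\log m\le m^{2\kappa}/(2\kappa)$, we obtain
\[
KM\Big(\sqrt{\frac tm}+\frac{t\log m}m\Big)\le KM\Big(\sqrt{c_2}\,z+\frac{c_2z^2}{2\kappa}\Big)\le\Gn z .
\]
A term by term comparison of \eqref{eq:u} and \eqref{eq:BDP} now shows that $u\le4\pi\nu_1$. Hence
\[
\eta\le\frac{88\pi\nu_1}{\underline k}\le\frac{88\pi}{144}\,\varepsilon^2\le2\varepsilon^2\le\varepsilon<\frac12,
\]
and Proposition \ref{pr:main} applies, with $12p^2e^{-t}=12p^{2-c_2\bm C}$. Write $y=2\varepsilon$. Since $1+2\log(N/m)\le2\log N$ and $N/m=2\pi/\lambda_m$, the right side of \eqref{eq:main} is at most
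\[
4\varepsilon^2\|G_0\|\log(N)\,(2\pi)^{2\varepsilon}\lambda_m^{-2\varepsilon}\le\frac\delta2\,y(1-y)(2\pi)^y .
\]
Finally, $y\le e^{y-1}$ gives
\[
y(1-y)(2\pi)^y\le2\pi(1-y)e^{-(1-y)(1+\log(2\pi))}\le\frac{2\pi}{e(1+\log(2\pi))}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:shrink}]
Write $\widehat G=\widehat G(\widehat D)$ and work on the event $\|\widehat G-G_0\|_{\max}\le\rho/2$.

(i) An entry that is set to zero has error $|G_{0,rs}|\le3\rho/2$. An entry that is kept has error at most $\rho/2\le|G_{0,rs}|$. In both cases the error is at most $\min\{|G_{0,rs}|,3\rho/2\}$, and its $k$th power is at most $|G_{0,rs}|^a(3\rho/2)^{k-a}$ for $k=1,2$. Both claims follow by summing, since the spectral norm of a Hermitian matrix is at most its largest absolute row sum.

(ii) Suppose that $\|\widehat P_\rho-P_0\|_F>b$. Let $P_0+V$ be the point of the segment from $P_0$ to $\widehat P_\rho$ with $\|V\|_F=b$. By convexity, $\mathcal L_\rho(P_0+V)\le\mathcal L_\rho(P_0)$. For $\tau\in[0,1]$, the matrix $S_\tau=P_0+\tau V$ is positive definite with norm at most $2/\underline k$. Hence the second derivative of $-\log\det S_\tau$, which equals $\|S_\tau^{-1/2}VS_\tau^{-1/2}\|_F^2$, is at least $\underline k^2b^2/4$. Taylor's formula gives
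\[
0\ge\frac{\underline k^2b^2}8-\frac\rho2\sum_{r,s}|V_{rs}|+\rho\sum_{r\ne s}\big(|P_{0,rs}+V_{rs}|-|P_{0,rs}|\big).
\]
A position with $P_{0,rs}=0$ contributes a nonnegative amount to the two sums together. Each of the other positions, of which there are at most $p+s_0$, contributes at least $-\frac32\rho|V_{rs}|$. The right side is therefore at least $\underline k^2b^2/8-\frac32\rho b\sqrt{p+s_0}=\frac12\rho b\sqrt{p+s_0}>0$, a contradiction.
\end{proof}

\section{Technical results and their proofs}\label{ap:tech}

This appendix proves the second moment bounds used for Proposition \ref{pr:sums}. For $j=1,\dots,m$, let
\[
\varphi_j(\lambda)=\frac1{\sqrt{2\pi N}}\sum_{n=1}^Ne^{in(\lambda-\lambda_j)},\qquad
\psi_{r,j}(\lambda)=\Big(\frac{\lambda_j}{|\lambda|}\Big)^{d_{0,r}}\varphi_j(\lambda).
\]
The functions $\varphi_j$ are orthonormal in $L^2(-\pi,\pi)$, and \eqref{eq:f} gives
\begin{equation}\label{eq:spec}
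\E\xi_{r,j}\bar\xi_{s,k}=\int_{-\pi}^\pi G_{rs}(\lambda)\psi_{r,j}(\lambda)\overline{\psi_{s,k}(\lambda)}\,d\lambda .
\end{equation}
Write $|\theta|_{\mathbb T}$ for the distance from $\theta$ to $2\pi\ZZ$. Summing the geometric series and using $|\sin(\theta/2)|\ge|\theta|_{\mathbb T}/\pi$, we get, for $|\lambda|<\pi$,
\begin{equation}\label{eq:dir}
|\varphi_j(\lambda)|\le\frac{\sqrt{\lambda_1}}{2|\lambda-\lambda_j|_{\mathbb T}}\le\frac{\sqrt{\lambda_1}}{2\big||\lambda|-\lambda_j\big|}.
\end{equation}
The second step is the triangle inequality for $|\cdot|_{\mathbb T}$.

\subsection{Weighted Dirichlet kernels}

\begin{lemma}\label{le:kernel}
Let $H=4/(1-2\kappa)$. For all $r$, $j$ and $a\in\CC^m$,
\[
\|\psi_{r,j}-\varphi_j\|_{L^2}^2\le\frac H{4j},\qquad
\Big\|\sum_ja_j(\psi_{r,j}-\varphi_j)\Big\|_{L^2}\le H\|a\| .
\]
\end{lemma}

\begin{proof}
For $x,y>0$, let $h(x,y)=\min\{x,y\}^{-\kappa}\max\{x,y\}^{\kappa-1}$. This kernel is symmetric and decreasing in each variable. Direct integration gives
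\begin{equation}\label{eq:h}
\int_0^\infty h(x,y)^2\,dy=\frac H{2x},\qquad\int_0^\infty h(x,y)\,\frac{dy}{\sqrt y}=\frac H{\sqrt x}.
\end{equation}
Put $y=|\lambda|/\lambda_1$ and $z=\max\{j/y,y/j\}\ge1$. Since $|d_{0,r}|\le\kappa<1$,
\[
|(j/y)^{d_{0,r}}-1|\le z^\kappa-1\le z^\kappa(1-1/z)=|j-y|\,h(j,y).
\]
With \eqref{eq:dir}, this shows that $|\psi_{r,j}(\lambda)-\varphi_j(\lambda)|\le h(j,y)/(2\sqrt{\lambda_1})$. Changing variables from $\lambda$ to $y$,
\begin{equation}\label{eq:dom}
\Big\|\sum_ja_j(\psi_{r,j}-\varphi_j)\Big\|_{L^2}^2\le\frac12\int_0^\infty\Big(\sum_j|a_j|h(j,y)\Big)^2dy .
\end{equation}
Taking $a$ to be a coordinate vector proves the first claim. The second is an instance of the Schur test. By monotonicity and \eqref{eq:h}, $\sum_jh(j,y)j^{-1/2}\le Hy^{-1/2}$. The Cauchy--Schwarz inequality then bounds the integral in \eqref{eq:dom} by
\[
\int_0^\infty\frac H{\sqrt y}\sum_j|a_j|^2\sqrt j\,h(j,y)\,dy=H^2\|a\|^2.\qedhere
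\]
\end{proof}

\subsection{Bounds on covariance and bias}

\begin{lemma}\label{le:mom}
Suppose Assumptions \ref{as:1}--\ref{as:3}. For all $r,s$, all $j\le m$ and all $a\in\CC^m$,
\begin{gather}
\E\Big|\sum_ja_j\xi_{r,j}\Big|^2\le(1+H)^2M\|a\|^2,\label{eq:cov}\\
|\E\xi_{r,j}\bar\xi_{s,j}-G_{0,rs}|\le\bm c_{G,1}\lambda_m^{2q}+\frac{2\bm c_{G,2}}j+cM\Big(\frac1{\sqrt j}+\frac1{m+1-j}\Big).\label{eq:bias}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Covariance:} By \eqref{eq:spec}, the left side of \eqref{eq:cov} is at most $M\|\sum_ja_j\psi_{r,j}\|_{L^2}^2$. Orthonormality of the $\varphi_j$ and Lemma \ref{le:kernel} give $\|\sum_ja_j\psi_{r,j}\|_{L^2}\le(1+H)\|a\|$.

\textit{Bias:} By \eqref{eq:M}, \eqref{eq:spec} and Lemma \ref{le:kernel},
\[
\Big|\E\xi_{r,j}\bar\xi_{s,j}-\int_{-\pi}^\pi G_{rs}|\varphi_j|^2\Big|
\le M\big(\|\psi_{r,j}-\varphi_j\|_{L^2}\|\psi_{s,j}\|_{L^2}+\|\psi_{s,j}-\varphi_j\|_{L^2}\big)\le\frac{cM}{\sqrt j}.
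\]
Since $|\varphi_j|^2$ integrates to one, it remains to bound $\int|G_{rs}-G_{0,rs}||\varphi_j|^2$. Let $U=[\lambda_j/2,\lambda_{m+1})$, which lies in $(0,\pi)$ because $m+1\le N/2$.

On $U$, the product rule, Assumption \ref{as:3} and $|d_{0,r}+d_{0,s}|<1$ give $|G_{rs}'(\lambda)|\le(\bm c_{G,2}+M)/\lambda\le2(\bm c_{G,2}+M)/\lambda_j$. Every point of $U$ is within $\lambda_1$ of some $\lambda_k\in U$ with $k\le m$. By Assumption \ref{as:2} at $\lambda_k$,
\[
|G_{rs}(\lambda)-G_{0,rs}|\le\bm c_{G,1}\lambda_m^{2q}+\frac{2(\bm c_{G,2}+M)}j,\qquad\lambda\in U .
\]
Outside $U$, we have $|G_{rs}-G_{0,rs}|\le2M$ and $|\lambda-\lambda_j|_{\mathbb T}\ge\beta\lambda_1$, where $\beta=\min\{j/2,m+1-j\}$. By \eqref{eq:dir}, this region contributes at most
\[
4M\int_{\beta\lambda_1}^\infty\frac{\lambda_1}{4\theta^2}\,d\theta=\frac M\beta\le\frac{2M}j+\frac M{m+1-j}.
\]
Adding the last three displayed bounds proves \eqref{eq:bias}.
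\end{proof}

\end{document}
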